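\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\baselineskip=15.5pt

\title[Killing fields and Fujiki class $\mathcal C$]{Killing fields, torus bundles and Fujiki class $\mathcal C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53B35, 53C55, 53A55}

\keywords{Holomorphic geometric structure; Killing field; Fujiki class $\mathcal C$; torus bundle.}


\begin{abstract}
We give direct proofs of the theorems of Biswas and Dumitrescu on holomorphic geometric structures. On a principal torus bundle over a K\"ahler Calabi--Yau manifold, we write down a transitive family of local vector fields preserving every structure of affine type. For a compact simply connected manifold in Fujiki class $\mathcal C$ with a rigid structure, we obtain the Moishezon property from Kodaira's embedding theorem, by contracting Killing fields with holomorphic two-forms. No automorphism group is used. The second argument also covers all holomorphic Cartan geometries, whether of algebraic type or not.
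\end{abstract}

\maketitle

\section{Introduction}

This article concerns holomorphic geometric structures in Gromov's sense \cite{Gr,DG}, such as tensors and connections, on compact connected complex manifolds. Definitions are recalled in Section \ref{s2}. Biswas and Dumitrescu proved two main results about them in \cite{BD1}. The first produces local symmetries \cite[Theorem 1.2]{BD1}.

\begin{theorem}\label{A}
Let $T$ be a compact complex torus, and let $X$ be a holomorphic principal $T$-bundle over a compact K\"ahler manifold $Y$ whose real first Chern class vanishes. Then every holomorphic geometric structure of affine type on $X$ is locally homogeneous.
\end{theorem}

The proof in \cite{BD1} passes to a cover with trivial canonical bundle and shows by induction that nonzero holomorphic tensors have no zeros. The isometries themselves come from \cite[Lemma 3.2]{D1}. That lemma contains the passage from isometric jets to actual isometries, for structures which need not be rigid. The recent extension to orbibundles \cite{BD2} takes the same route.

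We replace both the lemma and the induction. The Killing fields are given by a formula, \eqref{xi}, which does not involve the structure, and an integration by parts shows that they preserve it. When $T$ is a point, they are the coordinate fields of the K\"ahler normal coordinates of a Ricci flat metric. These coordinates, and the device of treating $\bar z$ as a parameter, go back to Bochner \cite{Bo} and Calabi \cite{Ca}. Kapranov \cite{Ka} used them to turn jets into tensors, as we do.

The second result produces meromorphic functions \cite[Theorem 4.2]{BD1}.

\begin{theorem}\label{B}
Let $X$ be a compact complex manifold in Fujiki class $\mathcal C$ with finite fundamental group. If $X$ carries a holomorphic rigid geometric structure, then $X$ is Moishezon.
\end{theorem}

The proof in \cite{BD1}, on which \cite{BCDG} also relies, starts from Dumitrescu's theorem that Killing fields are transitive on the general fiber of the algebraic reduction \cite[Theorem 2.1]{D2}. It then uses Fujiki's structure theory of automorphism groups, equivariant resolution, compactification of orbits, a fixed point theorem for solvable groups, and an algebraicity criterion of Campana and Fujiki.

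These five tools can be dispensed with, for the following reason. If $\xi$ is a holomorphic vector field and $\sigma$ a holomorphic two-form on $X$, then $\iota_\xi\sigma=0$, because $X$ has no nonzero holomorphic one-form. So every $\sigma$ comes from the base of the algebraic reduction, and Kodaira's theorem applies after a short computation. That computation is due to Claudon and H\"oring \cite[proof of Theorem 3.1, Step 1]{CH}, who credit a discussion with Voisin. We include it. We also prove the part of Dumitrescu's theorem that is needed. Here we keep his and Gromov's use of Rosenlicht's theorem, while a single linear ordinary differential equation replaces Gromov's integrability theorem and the extension theorem of Nomizu and Amores \cite{No,Am}.

The same argument gives:

\begin{theorem}\label{C}
A compact simply connected manifold in Fujiki class $\mathcal C$ carrying a holomorphic Cartan geometry is projective.
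\end{theorem}

This is \cite[Theorem 4.3]{BD1} without the assumption that the geometry be of algebraic type. The separate theory of Killing fields for Cartan geometries \cite{D3} is not needed. As in \cite{BD1}, the last step, from Moishezon to projective, is quoted from \cite{BM}.

Theorem \ref{A} is proved in Section \ref{s3}, which uses only the definitions in Section \ref{s2}. Theorems \ref{B} and \ref{C} are proved in Section \ref{s4}, which is independent of Section \ref{s3}.

\section{Geometric structures and Killing fields}\label{s2}

Let $X$ be a connected complex manifold of dimension $n$. In order to include Cartan geometries, we allow an auxiliary holomorphic vector bundle $E$ on $X$, of rank $N$. Gromov's setting, which is that of Theorems \ref{A} and \ref{B}, is the case $E=0$.

A \emph{chart} at $x$ consists of local coordinates centered at $x$ and a local frame of $E$. The $k$-jets of charts form a principal bundle $R^k\to X$. Its group $D^k$ consists of the $k$-jets of pairs $(F,A)$, where $F$ is a germ of biholomorphism of $(\mathbb C^n,0)$ and $A$ is a germ of holomorphic map to ${\rm GL}(N,\mathbb C)$. It is a connected affine algebraic group.

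\begin{definition}
A \emph{holomorphic geometric structure} is an equivariant holomorphic map $\phi:R^k\to Z$, where $Z$ is a smooth algebraic variety with an algebraic action of $D^k$. It is of \emph{affine type} if $Z$ is affine.
\end{definition}

An infinitesimal automorphism $\zeta$ of $(X,E)$ is given locally by a holomorphic vector field and a holomorphic $N\times N$ matrix. It induces an invariant vector field $\zeta^{(k)}$ on $R^k$. At any point of $R^k$ above $x$, this identifies the $k$-jets $j^k_x\zeta$ with the tangent vectors to $R^k$. We call $\zeta$ a \emph{Killing field} if $d\phi(\zeta^{(k)})=0$. The structure is \emph{locally homogeneous} if local Killing fields span $TX$ at every point. Their flows then act transitively on $X$.

Translating a chart at $x$ gives a local section $z\mapsto c_z$ of $R^k$. By equivariance, the Killing equation reads
$$
(P\zeta)(z)\,:=\,d\phi\big(\zeta^{(k)}(c_z)\big)\,=\,0 .
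$$
In local coordinates on $Z$, this is a linear holomorphic system of order $k$. Sending a chart to the $r$-jet at $0$ of $z\mapsto\phi(c_z)$ defines the \emph{prolongation} $\phi^r:R^{k+r}\to Z^r$. It is a geometric structure with values in the variety $Z^r$ of $r$-jets of maps $(\mathbb C^n,0)\to Z$. Derivatives in $z$ commute with the derivative along the flow of $\zeta$, so
\begin{equation}\label{prol}
d\phi^r(\zeta^{(k+r)})=0\ \text{ above }x\quad\Longleftrightarrow\quad j^r_x(P\zeta)=0 .
\end{equation}

\begin{definition}\label{rigid}
The structure $\phi$ is \emph{rigid} if, for some $r\geq 0$ with $l=k+r\geq1$, an isometric $l$-jet is determined by its $(l-1)$-jet. In other words, the kernel of $D^l\to D^{l-1}$ acts freely on the image of $\phi^r$.
\end{definition}

This is Gromov's definition; see \cite[Definition 2.2]{BCDG} and Remark \ref{kummer}. A \emph{formal Killing field} at $x$ is a formal power series solution of $P\zeta=0$ at $x$.

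\begin{lemma}\label{ode}
If $X$ is simply connected and $\phi$ is rigid, then every formal Killing field is the Taylor series of a Killing field defined on all of $X$.
\end{lemma}

\begin{proof}
By \eqref{prol} and rigidity, the conditions $j^{l-1}_x\zeta=0$ and $j^r_x(P\zeta)=0$ imply $j^l_x\zeta=0$. Hence, in the system $\partial^\alpha P\zeta=0$, $|\alpha|\leq r$, the matrix of coefficients of the derivatives of order $l$ is injective at every point. Every point therefore has a convex coordinate neighborhood $U$ on which this matrix has a holomorphic left inverse. On $U$ the Killing equation implies
$$
d\Upsilon\,=\,M\Upsilon ,
$$
where $\Upsilon$ lists the derivatives of $\zeta$ of order $<l$, and $M$ is a matrix of holomorphic one-forms.

Take a formal Killing field at any point of $U$, and move the origin to that point. Let $\widehat\Upsilon$ be the list of its derivatives. Solve the linear equation $d\Upsilon=M\Upsilon$ along each segment from the origin, with initial value $\widehat\Upsilon(0)$. This gives a holomorphic function $\Upsilon$ on all of $U$ with
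$$
\mathcal E\Upsilon=M(\mathcal E)\Upsilon,\qquad \mathcal E=\textstyle\sum z_i\,\partial/\partial z_i .
$$
The series $\widehat\Upsilon$ satisfies the same equation. Since $M(\mathcal E)$ vanishes at the origin, the equation determines each homogeneous term of positive degree from the previous ones. So $\widehat\Upsilon$ is the Taylor series of $\Upsilon$. Thus the formal field is the Taylor series of some $\zeta$ holomorphic on $U$, and $P\zeta=0$ by the identity theorem.

In particular, every germ of Killing field at a point of $U$ extends uniquely to $U$. The sheaf of Killing fields is therefore locally constant, hence constant.
\end{proof}

\begin{proposition}\label{fields}
Let $X$ be simply connected and $\phi$ rigid. There is a dense subset $X_0\subset X$ with the following property. Let $x\in X_0$ and $v\in T_xX$. If $dh(v)=0$ for every meromorphic function $h$ on $X$ which is holomorphic near $x$, then $v$ extends to a holomorphic vector field on $X$.
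\end{proposition}

\begin{proof}
Fix $r\geq 0$, and let $S$ be the Zariski closure of the image of $\phi^r$. It is invariant, and it is irreducible because $R^{k+r}$ is a connected manifold. Rosenlicht's theorem \cite{Ro} says that there are an invariant dense Zariski open set $S_0\subset S$ and a regular map $q:S_0\to\mathbb C^p$ whose nonempty fibers are the orbits. Shrink $S_0$ so that it is smooth and $q$ has constant rank. Then $\ker dq$ is the tangent space to the orbits. The components of $q\circ\phi^r$ descend to meromorphic functions on $X$. They are holomorphic on the dense open set $\Omega_r\subset X$ above which $\phi^r$ takes values in $S_0$. By Baire's theorem, $X_0=\bigcap_r\Omega_r$ is dense.

Let $x$ and $v$ be as in the statement, and lift $v$ to a tangent vector $\widetilde v$ of $R^{k+r}$. Then $dq(d\phi^r(\widetilde v))=0$, so $d\phi^r(\widetilde v)$ is tangent to an orbit. By equivariance, we can subtract a vertical vector from $\widetilde v$ to get $d\phi^r(\widetilde v)=0$. By \eqref{prol}, the set $K_r$ of $(k+r)$-jets $\zeta$ at $x$ which project to $v$ and satisfy $j^r_x(P\zeta)=0$ is nonempty.

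The $K_r$ are finite dimensional affine spaces, so the images of $K_{r'}$ in $K_r$ stabilize as $r'\to\infty$. The stable images are nonempty, and each maps onto the previous one. Hence $\varprojlim K_r\neq\emptyset$. An element of it is a formal Killing field projecting to $v$, and Lemma \ref{ode} applies.
\end{proof}

\section{Torus bundles and structures of affine type}\label{s3}

In this section $E=0$. We write $\mathfrak t$ for the Lie algebra of $T$, and $m$ for $\dim Y$.

\begin{proof}[Proof of Theorem \ref{A}]
An affine $D^k$-variety embeds equivariantly in a finite dimensional representation $W$. So we may assume that $Z=W$, and that $k\geq1$. For a local vector field $\xi$, the map $L_\xi\phi=d\phi(\xi^{(k)})$ is then an equivariant map to $W$. Also, $\phi$ is $T$-invariant, since it is holomorphic on the compact $T$-orbits in $R^k$.

\smallskip
\emph{The metric and the connection.} Let $g$ be a Ricci flat K\"ahler metric on $Y$ \cite{Ya}, with Levi-Civita connection $\nabla$. Choose a principal connection form $\theta$ on $X$, of type $(1,0)$, with harmonic curvature. To find one, start with any connection form of type $(1,0)$. Its curvature is a harmonic form plus some $d\beta$, and neither term has a $(0,2)$-part. By Hodge theory, the $\bar\partial$-closed form $\beta^{0,1}$ is the $(0,1)$-part of a closed form. So $\beta$ may be taken of type $(1,0)$ and subtracted from the connection form.

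At a given point of $X$, take centered coordinates $(z,t)$ from a local trivialization, with $t\in\mathfrak t$. Since $g$ is Ricci flat, we may choose $z$ so that $\det(g_{i\bar j})=1$. Write
$$
\theta=dt+a,\qquad a=\sum_i a_i\,dz_i,\qquad e_j=\sum_i g^{i\bar j}\frac{\partial}{\partial z_i}.
$$
The field $e_j$ is the metric dual of $d\bar z_j$, so $\nabla^{1,0}e_j=0$. The harmonic $(2,0)$-form $\sigma=\partial a$ is holomorphic, hence parallel by Bochner's principle \cite[p.~760]{Be}. So the functions $b_{ij}=\frac12\sigma(e_i,e_j)$ are antiholomorphic. Moreover,
\begin{equation}\label{div}
\sum_j\frac{\partial g^{i\bar j}}{\partial\bar z_j}=0,\qquad
\sum_{i,j}g^{i\bar j}\frac{\partial a_i}{\partial\bar z_j}=\text{constant}.
\end{equation}
Indeed, by the K\"ahler condition the first sum is $-\sum_j g^{i\bar j}\,\partial_{\bar z_j}\log\det g$. The second is the trace of the harmonic form $\bar\partial a$.

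By elliptic regularity \cite{Mo}, the metric $g$, then $\bar\partial a$, and then $a$ are real analytic. We replace $\bar z$ in their power series by an independent parameter $w$. Analytic identities valid for $w=\bar z$ hold for all small $(z,w)$. From now on $d$ acts only on $(z,t)$. Thus $\theta_w=dt+\sum a_i(z,w)dz_i$ is a holomorphic form, $d\theta_w=\sigma$ is independent of $w$, and $b_{ij}$ depends only on $w$.

\smallskip
\emph{The vector fields.} For small $(y,w)$, define a chart $c_{y,w}=(u,\tau)$, centered at the point $(z,t)=(y,0)$, by
\begin{equation}\label{chart}
du_j=\sum_i g_{i\bar j}(z,w)\,dz_i,\qquad d\tau=\theta_w-\sum_{i,j}b_{ij}(w)\,u_i\,du_j .
\end{equation}
The first forms are closed because $g$ is K\"ahler. They are dual to the $e_j$, so $\sigma=\sum b_{ij}\,du_i\wedge du_j$ and the last form is closed too. In the chart $c_{0,w}$, put
\begin{equation}\label{xi}
\xi_j\,=\,\frac{\partial}{\partial u_j}-\sum_i u_i\,b_{ji}(w)\cdot\frac{\partial}{\partial\tau},\qquad 1\leq j\leq m .
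\end{equation}
The field $\xi_j$ is holomorphic in $(z,t,w)$, is $T$-invariant, and projects to $e_j$. It preserves the forms $du_i$ and $\theta_w=d\tau+\sum b_{ij}u_i\,du_j$. Together with $\mathfrak t$, the $\xi_j$ span $TX$. So it suffices to prove that $L_{\xi_j}\phi=0$.

By \eqref{chart}, the flow of $\xi_j$ carries $c_{y,w}$ to $c_{y',w}$, up to the action of $T$, where $y'$ is the image of $y$ under the flow of $e_j$. Hence the function $s(y,w)=\phi(c_{y,w})$ satisfies
\begin{equation}\label{es}
e_js\,=\,(L_{\xi_j}\phi)(c_{y,w}).
\end{equation}

Next, let $\eta=\sum_j\partial\xi_j/\partial w_j$. It is vertical by the first identity in \eqref{div}. Differentiate $L_{\xi_j}\theta_w=0$ in $w_j$ and sum over $j$. The forms $\partial\theta_w/\partial w_j$ are closed, so Cartan's formula and the second identity in \eqref{div} give
$$
d\big(\theta_w(\eta)\big)=L_\eta\theta_w=-\,d\Big(\sum_{i,j}g^{i\bar j}\frac{\partial a_i}{\partial w_j}\Big)=0 .
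$$
Thus $\eta\in\mathfrak t$ for each $w$. At any fixed point of $R^k$ we get
\begin{equation}\label{key}
\sum_j\frac{\partial}{\partial w_j}L_{\xi_j}\phi\,=\,L_\eta\phi\,=\,0 .
\end{equation}

\smallskip
\emph{Integration by parts.} Let $H\subset D^k$ be the group of jets of maps $(u,\tau)\mapsto(F(u),\tau+h(u))$. It is the semidirect product of ${\rm GL}(m,\mathbb C)$ with the unipotent normal subgroup $\{dF(0)={\rm Id}\}$. Take a composition series $W=W_0\supset W_1\supset\cdots$ of the $H$-module $W$. The unipotent subgroup acts trivially on its quotients. Choose ${\rm GL}(m,\mathbb C)$-invariant splittings $W_\nu=V_\nu\oplus W_{\nu+1}$, and write $s=\sum s_\nu$ accordingly.

Freezing $\bar z$ at a point commutes with holomorphic changes of $(z,t)$. So, up to the action of $T$, such a change alters $c_{y,\bar y}$ only by a linear transformation of $u$, namely the one given by the change of the basis $(e_j)$ of $T_yY$. Hence $s_\nu(y,\bar y)$ is the expression, in the frame $(e_j)$, of a global smooth section $S_\nu$ of the Hermitian bundle on $Y$ associated to $TY$ by $V_\nu$. As $\nabla^{1,0}e_i=0$, the expression of $\nabla_{e_j}S_\nu$ in this frame is $e_js_\nu$.

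We prove by induction on $\nu$ that $e_js_\nu=0$ for all $j$ and all choices of coordinates. If this holds for smaller indices, then \eqref{es} lies in $W_\nu$. Let $\kappa_y$ be the chart $(z-y,t)$, which is independent of $w$. It differs from $c_{y,w}$ by an element of $H$. This element acts on $W_\nu/W_{\nu+1}$ through the change of basis between $(e_i)$ and $(\partial/\partial z_i)$. So, for $w=\bar y$, the class of $(L_{\xi_j}\phi)(\kappa_y)$ in $W_\nu/W_{\nu+1}$ expresses $\nabla_{e_j}S_\nu$ in the holomorphic frame $(\partial/\partial z_i)$. Now \eqref{key} and \eqref{div} give
$$
0=\sum_j\nabla_{\bar j}\nabla_{e_j}S_\nu=\sum_{i,j}g^{i\bar j}\,\nabla_{\bar j}\nabla_iS_\nu=-(\nabla^{1,0})^*\nabla^{1,0}S_\nu .
$$
Pairing with $S_\nu$ and integrating over $Y$ yields $\nabla^{1,0}S_\nu=0$. Thus $e_js_\nu$ vanishes for $w=\bar y$, and hence identically. This completes the induction. By \eqref{es} and equivariance, $L_{\xi_j}\phi=0$.
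\end{proof}

\begin{remark}
The statement in \cite{BD1} mentions $H^2(X,\mathbb R)$, but the hypothesis used in its proof is $c_1(Y)=0$, as here. The condition $c_1(X)=0$ would not suffice. The standard Hopf surface is a principal elliptic bundle over $\mathbb CP^1$ with $H^2(X,\mathbb R)=0$, and the vector field $z_1\,\partial/\partial z_1$ on it vanishes exactly along a curve.
\end{remark}

\section{Fujiki class $\mathcal C$ and holomorphic two-forms}\label{s4}

We begin with a form of Kodaira's criterion. The second half of its proof is the computation from \cite{CH}.

\begin{lemma}\label{kodaira}
Let $f:M\to V$ be a surjective holomorphic map with connected fibers, from a compact K\"ahler manifold to a projective manifold. Assume that, at a dense set of points of $M$, we have $\iota_v\sigma=0$ for all $v\in\ker df$ and all $\sigma\in H^0(M,\Omega^2_M)$. Then $M$ is projective.
\end{lemma}

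\begin{proof}
The K\"ahler cone is open in $H^{1,1}(M,\mathbb R)$, so there is a rational class
$$
\alpha=[\omega]+[\sigma+\bar\sigma]\in H^2(M,\mathbb Q),
$$
with $\omega$ a K\"ahler form and $\sigma$ a holomorphic two-form. Put $d=\dim M-\dim V$, and let $c>0$ be the integral of $\omega^d$ over a smooth fiber.

By continuity, $\sigma$ annihilates $\ker df$ wherever $f$ is a submersion. It is also closed, and the fibers are connected. So over the regular values of $f$ it is the pull-back of a form $\sigma_V$. The current $c^{-1}f_*(\sigma\wedge\omega^d)$ is closed of type $(2,0)$, hence a holomorphic form on $V$, and it extends $\sigma_V$. Therefore $\alpha=[\omega]+f^*\gamma$ for some $\gamma\in H^2(V,\mathbb R)$.

The Gysin map $f_*$ is defined over $\mathbb Q$ and has type $(-d,-d)$. By the projection formula,
$$
f_*(\alpha^d)=c,\qquad \frac{f_*(\alpha^{d+1})}{(d+1)c}=\gamma+\delta,\qquad\text{where }\ \delta=\frac{f_*[\omega^{d+1}]}{(d+1)c}\in H^{1,1}(V,\mathbb R).
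$$
So $c$ and $\gamma+\delta$ are rational. Choose an integral ample class $\lambda$ on $V$ so large that $\lambda-\delta$ is a K\"ahler class. Then
$$
\alpha+f^*(\lambda-\gamma-\delta)\,=\,[\omega]+f^*(\lambda-\delta)
$$
is a rational K\"ahler class. By Kodaira's embedding theorem, $M$ is projective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We allow any auxiliary bundle $E$. A finite unramified cover of $X$ is in class $\mathcal C$ and has the same algebraic dimension. So we may assume that $X$ is simply connected.

The manifold $X$ is bimeromorphic to a compact K\"ahler manifold \cite{Va}. Blowing up the latter, we get a K\"ahler model of the algebraic reduction \cite[pp.~25--26]{Ue}. It consists of a modification $\mu:M\to X$ with $M$ K\"ahler, and a holomorphic map $f:M\to V$ with connected fibers onto a projective manifold, such that all meromorphic functions on $M$ come from $V$.

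A holomorphic one-form on $X$ is closed, because its pull-back to $M$ is. It is then the differential of a holomorphic function, so it is zero. A holomorphic two-form $\sigma$ on $M$ descends to $X$ by Hartogs' theorem, since $\mu$ is invertible outside a subset of codimension at least two in $X$. It follows that
$$
\iota_\xi\sigma=0\qquad\text{for all }\ \xi\in H^0(X,TX).
$$

Consider the dense set of points of $M$ which lie above the set $X_0$ of Proposition \ref{fields}, and at which $\mu$ is a local isomorphism and $f$ is a submersion. At such a point, a vector $v\in\ker df$ annihilates every meromorphic function which is holomorphic nearby. By Proposition \ref{fields}, $v$ is the value of some $\xi\in H^0(X,TX)$, and so $\iota_v\sigma=0$. By Lemma \ref{kodaira}, $M$ is projective. Hence $X$ is Moishezon.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $Q\to X$ be the principal $H$-bundle of a holomorphic Cartan geometry with model $(G,H)$, and put $E=Q\times_H\mathfrak g$. The Cartan form gives a holomorphic connection on $E$ and a surjection
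$$
\rho:E\longrightarrow Q\times_H(\mathfrak g/\mathfrak h)=TX ;
$$
see \cite[Section 2]{BM}. Nothing else about the geometry is needed to show that $X$ is Moishezon.

To a chart of $(X,E)$, associate the matrix of $\rho$ and the connection matrix $\Gamma$ at its center. A change of chart $(F,A)$ acts by
$$
(\rho,\Gamma)\longmapsto\big(dF\,\rho\,A^{-1},\ (A\Gamma A^{-1}-dA\,A^{-1})\circ dF^{-1}\big),
$$
with everything evaluated at $0$. This action of $D^1$ is algebraic, whatever $G$ and $H$ are. So we have a geometric structure of order one. Suppose that $A(0)={\rm Id}$ and that $(F,A)$ fixes $(\rho,\Gamma)$. Then $dF(0)={\rm Id}$ because $\rho$ is onto, and consequently $dA(0)=0$. Thus the structure is rigid, with $l=1$.

By the preceding proof, $X$ is Moishezon. A compact Moishezon manifold with a holomorphic Cartan geometry is projective \cite[Corollary 2]{BM}.
\end{proof}

\begin{remark}\label{kummer}
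In \cite[Definition 2.2]{BD1}, Gromov's rigidity is paraphrased in terms of local isometries instead of isometric jets. It has to be understood as in Definition \ref{rigid}, since Theorem \ref{B} would otherwise fail. Indeed, on the Kummer surface of a nonalgebraic torus $\mathbb C^2/\Lambda$, the expression $[1:dz_1^2:dz_1dz_2:dz_2^2]$ defines a holomorphic section of the bundle of lines in $\mathcal O\oplus({\rm Sym}^2\Omega^1)^{\oplus3}$. Its local isometries come from maps $z\mapsto\pm z+c$, and they are determined by their one-jets.
\end{remark}

\end{document}
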